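\documentclass[pre,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Ei}{\operatorname{Ei}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Extreme Current Fluctuations in a Stochastic Heat Flow beyond the Adiabatic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study large deviations of the current $J$, integrated over time $T$, in the Kipnis--Marchioro--Presutti model with a deterministic step of energy density from $n_-$ to $n_+$. Extreme currents are believed to be carried by a single pulse, which has been described in an adiabatic approximation. We find two exact solutions of the macroscopic fluctuation theory that describe the formation of the pulse and its arrival at the origin. A convexity argument then shows that no other history does appreciably better. This proves the adiabatic asymptotic of the rate function and determines its corrections, with an absolute error $O(j^{-9/7})$, where $j=J/(n_-\sqrt T)$. The corrections begin at order $\ln j/j$ and include the first dependence on $n_+$: a factor $\exp(-n_+T/2J)$ in the probability. We also obtain an explicit bound valid for all currents.
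\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Diffusive lattice gases are among the few interacting systems whose rare fluctuations can be studied in detail far from equilibrium. At long times these fluctuations are described by the macroscopic fluctuation theory (MFT) \cite{MFT}, which turns the calculation of a probability into the minimization of an action. A basic example is the Kipnis--Marchioro--Presutti (KMP) model \cite{KMP}, where neighboring sites share their energy at random. Its coarse-grained energy density obeys
\begin{equation}\label{Lang}
\partial_t n=\partial_x^2 n+\partial_x\big(\sqrt2\,n\,\eta\big),
\end{equation}
with a unit white noise $\eta$. Let the initial density be deterministic, equal to $n_->0$ for $x<0$ and to $n_+\ge0$ for $x>0$. Let $J$ be the energy that crosses the origin during time $T$. As $T\to\infty$, the MFT gives \cite{DG,KM}
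\begin{equation}\label{scal}
\ln{\cal P}\simeq-\sqrt T\,s(j),\qquad
\ln\langle e^{\lambda J}\rangle\simeq\sqrt T\,\mu(\Lambda),\qquad
j=\frac{J}{n_-\sqrt T},\quad \Lambda=\lambda n_-.
\end{equation}
Both $s$ and $\mu$ also depend on $\nu=n_+/n_-$.

The inverse scattering method has solved the MFT problem for a localized initial heat pulse \cite{BSM,KLD}, and for an annealed step in the exclusion process \cite{MMS}. The deterministic step has no known exact solution for the KMP model, and it remains open for the exclusion process away from half filling \cite{quenched}. This makes the limit $j\to\infty$ especially valuable.

Meerson and Sasorov \cite{MS} argued that, in this limit, the energy is carried by a narrow double pulse with slowly varying amplitudes. Their adiabatic theory gave $\mu\simeq(2/e)\sqrt{\Ei(\Lambda)}$, where $\Ei$ is the exponential integral. The result does not depend on $n_+$, and they conjectured a relative error $O(1/j)$. Recently Schorlepp, Meerson and Sasorov \cite{SMS} corrected the prefactor and studied the problem numerically. The corrected prediction is $\mu\simeq2\sqrt{\Ei(\Lambda)}$, or
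\begin{equation}\label{adiab}
j=\frac{e^\Lambda}{\Lambda\sqrt{\Ei(\Lambda)}},\qquad
s\simeq s_0(j)=\frac{e^\Lambda}{\sqrt{\Ei(\Lambda)}}-2\sqrt{\Ei(\Lambda)} .
\end{equation}
These derivations assume the form of the optimal history. They also leave out the short stages near $t=0$ and $t=T$, where the adiabatic description fails.

Here we remove the assumption and go beyond Eq.~(\ref{adiab}). Define
\begin{equation}
F(\Lambda)=\int_0^\Lambda\frac{e^y-1}{y}\,dy=\Ei(\Lambda)-\ln\Lambda-\gamma,\qquad
\beta=e^{-\Lambda}\Big(1+\frac{1+\nu}{2}\,\Lambda\Big),
\end{equation}
where $\gamma$ is Euler's constant. We will show that $\mu\le2\sqrt{F(\Lambda)}$ for \emph{all} $\Lambda>0$. Our main result is that, for fixed $\nu\ge0$ and $\Lambda\to\infty$,
\begin{equation}\label{main}
\frac{\mu^2}{4}=(1-\beta)\,\big[F(\Lambda)-\Lambda-1\big]+O(e^{-\Lambda/7}).
\end{equation}
The corresponding rate function is
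\begin{equation}\label{mains}
s(j)=s_0(j)+\frac{\Lambda+\ln\Lambda+\gamma+1}{\sqrt{\Ei(\Lambda)}}
+\frac1j\Big(\frac{1+\nu}{2}+\frac1\Lambda\Big)+O(j^{-9/7}),
\end{equation}
where $\Lambda$ is the large root of the first of Eqs.~(\ref{adiab}). These formulas follow from matching upper and lower bounds on the MFT action.

The paper is organized as follows. Section~\ref{mft} states the variational problem. Section~\ref{leg} derives the bound for all currents. Section~\ref{exact} presents the exact pulse solutions. In Section~\ref{sol} we join them into one history and prove that it is optimal to the stated accuracy. Section~\ref{disc} discusses the results, and three appendices contain calculations.

\section{Macroscopic Fluctuation Theory of Integrated Current}
\label{mft}

Rescale $t$ by $T$, $x$ by $\sqrt T$ and the density by $n_-$, and write the rescaled noise as $-\sqrt2\,w$. The density $q$ and the action $A$ of a history are given by
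\begin{equation}\label{q}
\partial_tq=\partial_x^2q-2\partial_x(wq),\qquad A=\int dt\int dx\,w^2 .
\end{equation}
The rate function $s(j)$ is the infimum of $A$ at given $j$, and $\mu(\Lambda)=\sup_j[\Lambda j-s(j)]$.

It is convenient to stretch the time interval to $0<t<t_*$, with $t_*$ at our disposal, and to stretch $x$ by $\sqrt{t_*}$. This multiplies both the current and the action by $\sqrt{t_*}$. Put $\tau=t_*-t$ and let $u$ solve the adjoint equation
\begin{equation}\label{u}
\partial_\tau u=\partial_x^2u+2w\,\partial_xu,\qquad u|_{\tau=0}=\theta(x),
\end{equation}
where $\theta$ is the Heaviside function. Thus $u$ is the probability that a Brownian particle with drift $2w$ ends at $x>0$; compare Ref.~\cite{KLD}. Expressing the current through $u$, we have
\begin{equation}\label{var}
\sqrt{t_*}\,\mu=\sup_w\,(G-A),\qquad
G=\Lambda\int_{-\infty}^0u|_{t=0}\,dx-\nu\Lambda\int_0^\infty(1-u|_{t=0})\,dx .
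\end{equation}
The Hamilton equations of the MFT are Eqs.~(\ref{q}) and (\ref{u}), with the momentum $p=\Lambda u$ and $w=q\,\partial_xp$.

We admit smooth square-integrable fields with $|w|\le\text{const}/\sqrt\tau$. Cutting such a field off near the time endpoints and at large $|x|$ changes $G$ and $A$ by arbitrarily small amounts. Therefore, when bounding $G-A$ from above, we may take $w$ of compact support.

We denote by $\xi_\tau$ a Brownian motion of variance $2\tau$, by $\Gamma_\tau$ its probability density, and by $\mathbb E$ the average over it. We also use
\begin{equation}
U(x,\tau)=\text{Prob}(x+\xi_\tau>0),\qquad e_k=e^{kx+k^2\tau}.
\end{equation}
Note that $U\le e_k$ for every $k\ge0$.

\section{Legendre transform and a bound for all currents}
\label{leg}

For an arbitrary history introduce
\begin{equation}
\varphi(k,\tau)=\max_x\,[\ln u-kx],\qquad k>0 .
\end{equation}
This function is convex in $k$ and locally Lipschitz. The maximum is attained at a point $X=-\partial_k\varphi$ that decreases with $k$. Put $b=-\partial_kX$ and $W=w(X)$. Almost everywhere we have $\partial_x\ln u=k$ and $\partial_x^2\ln u=-1/b$ at $x=X$. Hence Eq.~(\ref{u}) gives
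\begin{equation}\label{phi}
\partial_\tau\varphi=k^2-\frac1b+2kW,\qquad
\int_0^\infty W^2b\,dk\le\int w^2dx,\qquad \partial_k^2\varphi\ge b .
\end{equation}
The last two relations are inequalities because $X(k)$ may jump; we do not assume that $\ln u$ is concave. At small $\tau$ we have $u=U$, so $\varphi\le k^2\tau$.

Choose $P>0$ and define
\begin{equation}
\ve=e^{-P},\qquad M=e^P-1,\qquad \Psi[u]=\int_\ve^1\varphi\,\frac{dk}{k^2}.
\end{equation}
Since $2W/k-1/(k^2b)\le W^2b$, Eq.~(\ref{phi}) yields
\begin{equation}\label{plain}
\Psi[u]_{t=0}\le A+(1-\ve)t_*-{\cal D},\qquad
{\cal D}=\int_0^{t_*}d\tau\int_0^\ve W^2b\,dk\ge0 .
\end{equation}
The underlying inequality for $d\Psi/d\tau$ is an equality if $\ln u$ is concave, its slope $k$ fills the interval $(\ve,1)$, and $w=-\partial_x\ln k$.

The weight $dk/k^2$ was suggested to us by the bound states of the Bethe ansatz for sticky Brownian motions \cite{BR}, whose inverse wave numbers are equally spaced. Bound states and concave envelopes play a related role in the upper tail of the Kardar--Parisi--Zhang equation \cite{Tsai}. We do not need any results of these works.

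To connect $\Psi$ with the current, fix $L\ge0$ and let the history itself determine $P$ through
\begin{equation}\label{Mdef}
M=\Lambda\int_{-\infty}^{-L}u|_{t=0}\,dx .
\end{equation}
Put $y(x)=\Lambda\int_{-\infty}^xu\,dx'$, and use $\varphi(k)\ge\ln u(x)-kx$ with $k=1/(1+y)$. Integrating by parts and then minimizing the integrand over $u$, we obtain
\begin{align}
\Psi[u]_{t=0}&\ge\int_0^M\Big(\ln u-\frac{x}{1+y}\Big)dy
=LP+\int_0^M\Big[\ln u+\frac{\ln(1+y)}{\Lambda u}\Big]dy\nonumber\\
&\ge LP+\int_0^M\Big[1+\ln\frac{\ln(1+y)}{\Lambda}\Big]dy=LP+M-\Phi(P),\label{init}
\end{align}
where
\begin{equation}
\Phi(P)=F(P)+(e^P-1)\ln\frac\Lambda P,\qquad \Phi'(P)=e^P\ln\frac\Lambda P .
\end{equation}
Both inequalities become equalities for $\Lambda u=p_0(x)$, where $p_0'=p_0e^{-p_0}$ at $x<-L$. Explicitly,
\begin{equation}\label{p0}
\Ei(p_0)=\Ei(P)+x+L\quad(x<-L),\qquad p_0=Pe^{\ve(x+L)}\quad(x>-L).
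\end{equation}

Since $G\le M+\Lambda L$, Eqs.~(\ref{plain}) and (\ref{init}) give
\begin{equation}\label{rough}
G-A\le t_*+L(\Lambda-P)+\Phi(P)-{\cal D}.
\end{equation}
The maximum of $\Phi$ is $\Phi(\Lambda)=F(\Lambda)$. Choosing $L=0$ and $t_*=F(\Lambda)$, we arrive at
\begin{equation}\label{all}
\mu(\Lambda)\le2\sqrt{F(\Lambda)},\qquad s(j)\ge\Lambda j-2\sqrt{F(\Lambda)}
\qquad\text{for all }\Lambda>0,\ \nu\ge0 .
\end{equation}

\section{Exact pulse solutions}
\label{exact}

\subsection{Two families generated by the heat equation}

Let $g>0$ be a decreasing solution of $\partial_tg=\partial_x^2g$. Then the differential equation (\ref{u}) is solved by
\begin{equation}\label{fam1}
u=1/g,\qquad w=-\partial_x\ln k,\qquad k=-\partial_x\ln g .
\end{equation}
Next, let $\partial_\tau f=\partial_x^2f$ and write $f_n=\partial_x^nf$. Put
\begin{equation}\label{fam2}
u=f-\frac{f_1^2}{f_2},\qquad w=\partial_x\ln\frac{f_2}{f_1},\qquad N=\frac1{f_1}.
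\end{equation}
Differentiation gives $\partial_xu=wf_1^2/f_2$ and $(\partial_\tau-\partial_x^2)u=2w^2f_1^2/f_2$, so the differential equation (\ref{u}) holds again. In addition, $\partial_tN=\partial_x^2N-2w\partial_xN$ and $w=-\partial_xN\,\partial_xu$. Thus Eq.~(\ref{fam2}) solves the Hamilton equations with $q=-\partial_xN/\Lambda$.

The symmetry $x\to-x$, $t\leftrightarrow\tau$, $u\leftrightarrow N$ (see Refs.~\cite{BSM,SMS}) exchanges the two families, so Eq.~(\ref{fam1}) also solves the Hamilton equations. These equations form a derivative nonlinear Schr\"odinger system \cite{KN,BSM}, and Eq.~(\ref{fam2}) has the Wronskian form familiar from Darboux transformations. Our task is to choose $f$ and $g$ that meet the boundary conditions in time.

For the solutions used below, $\ln g$ or $\ln f_1$ is convex, and the modulus of its slope fills $(\ve,1)$. The equality case of Section~\ref{leg} then gives the actions of the two families:
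\begin{equation}\label{acts}
A=\Psi[u]_{t=0}-\Psi[u]_{t=t_*}-(1-\ve)t_*,\qquad
A=\Psi[N]_{t=t_*}-\Psi[N]_{t=0}-(1-\ve)t_* .
\end{equation}
Here $\Psi[N]$ means $\Psi$ evaluated on $N(-x)$.

\subsection{Steady pulse}

The two families share the solution
\begin{equation}\label{soliton}
f_s=\frac{e_\ve+\ve e_1}{1-\ve},\qquad
g_s=\frac1{u_s}=\frac{1}{1-\ve}\Big(\frac1{e_\ve}+\frac\ve{e_1}\Big).
\end{equation}
Its noise field travels with speed $1+\ve$. For small $\ve$, a pulse of $q$ is followed at distance $P$ by a pulse of $\partial_xp$, as in Ref.~\cite{MS}.

\subsection{Formation of the pulse}

Take the first family with $g|_{t=0}=\Lambda/p_0$, see Eq.~(\ref{p0}), and label this solution by the subscript $i$. Its initial density $w/\partial_xp$ is exactly $1$ for $x<-L$ and $0$ for $x>-L$. As $x\to\pm\infty$, its initial data approach the two exponentials in $g_s$, provided that
\begin{equation}\label{match}
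(1-\ve)\Lambda=Pe^{\ve L-\ve^2t_*},\qquad (1-\ve^2)t_*=F(P)-P+(1-\ve)L .
\end{equation}

\subsection{Arrival of the pulse}

Take the second family with
\begin{equation}\label{f0}
f|_{\tau=0}=\frac{e^{\ve x}}{1-\ve}\quad(x<0),\qquad
f|_{\tau=0}=1+\frac{\ve e^x}{1-\ve}\quad(x>0),
\end{equation}
and label this solution by the subscript $a$. At $\tau=0$ we have $f_1=\max(e^{\ve x},e^x)/M$, which is continuous, and $u_a=\theta(x)$ exactly. Also, $\Psi[N_a]_{t=t_*}=M\ln M$.

For this solution put $k=\partial_x\ln u_a$ and
\begin{equation}\label{rk}
m=-u_a\partial_xN_a=\frac{w_a}{k},\qquad \rho=\frac{m}{|\partial_xk|},\qquad
\kappa=-m\,\partial_xk-w_a^2 .
\end{equation}
Appendix~\ref{appA} shows that $\kappa>0$ for $\tau>0$. Hence $k$ decreases with $x$, and we can regard $\rho$ and $\kappa$ as functions of $k\in(0,\infty)$ and $\tau$. The same appendix gives
\begin{equation}\label{rho}
\rho<\frac1{k^2},\qquad \int\rho\,dk=M,\qquad\int k\rho\,dk=P,\qquad
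\partial_\tau\rho=-\partial_k^2\kappa .
\end{equation}

We will need one more quantity,
\begin{equation}\label{Om}
\Omega=\int\rho\,\varphi\,dk+\Psi[N]-M\ln M .
\end{equation}
It can also be evaluated on the steady pulse, for which $\rho=1/k^2$ on $(\ve,1)$. Appendix~\ref{appB} shows that
\begin{equation}\label{K}
\Omega_s=K(P)\equiv-P-M\ln(1+1/M),\qquad
\Omega_a\le K(P)+\frac\pi\ve\,e^{-(1-\ve)^2\tau/8}.
\end{equation}

\section{Solution of the extreme current statistics problem}
\label{sol}

\subsection{General}

Take $P$ large, set $L=Pe^{P/2}$, and define $t_*$ and $\Lambda$ by Eq.~(\ref{match}). As $P$ varies, $\Lambda$ takes all sufficiently large values. Expanding Eq.~(\ref{match}), we find
\begin{equation}\label{pars}
P-\Lambda=-L\Lambda e^{-\Lambda}+O(\Lambda^4e^{-\Lambda}),\qquad t_*=F(\Lambda)+O(\Lambda^3).
\end{equation}
Since $L^2/t_*\simeq P^3$, the length $L$ is much greater than the diffusion length. We call a quantity \emph{negligible}, and use the sign $\doteq$, if it is $O(e^{-cP^3})$ for some $c>0$. It remains negligible after multiplication by any fixed power of $e^P$.

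Energy that starts near the origin will enter through the function
\begin{equation}\label{psi}
\psi(x)=\mathbb E\max(-x-\xi_{t_*},0)=2t_*\Gamma_{t_*}(x)-x\,[1-U(x,t_*)] .
\end{equation}
We have $\int_0^\infty\psi\,dx=t_*/2$ and $\psi(-x)=\psi(x)+x$. Therefore
\begin{equation}\label{Q}
\int_{-L}^0\psi\,dx+\nu\int_0^L\psi\,dx\doteq Q\equiv\frac{L^2+(1+\nu)t_*}{2}.
\end{equation}

Both bounds will be expressed through the function
\begin{equation}\label{B}
{\cal B}(P')=(1-e^{-P'})t_*+L(\Lambda-P')+\Phi(P')+K(P')-\Lambda e^{-P'}Q ,
\end{equation}
in which $L$, $t_*$ and $\Lambda$ are held fixed. For $d=P'-\Lambda=O(\Lambda^2e^{-\Lambda/2})$, Taylor expansion gives
\begin{equation}\label{Taylor}
{\cal B}(P')={\cal B}_*-\frac{e^\Lambda}{2\Lambda}\big(d+L\Lambda e^{-\Lambda}\big)^2+O(\Lambda^5e^{-\Lambda/2}),\qquad
{\cal B}_*=(1-\beta)t_*+F(\Lambda)-\Lambda-1 .
\end{equation}

\subsection{Joining the exact solutions}
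\label{join}

Let $\chi_0$ be a smooth step that rises from $0$ at $-1$ to $1$ at $0$. Consider the history
\begin{equation}\label{trial}
u=u_a\,(u_i/u_s)^\chi,\qquad \chi=\chi_0(x+\tau+L/8)\,\chi_0(-x-L/2),
\end{equation}
with $w$ defined by Eq.~(\ref{u}). The final condition holds exactly, because $\chi=0$ at small $\tau$. Appendix~\ref{appC} establishes three facts:
\begin{enumerate}
\item[(i)] Where $\chi>0$, the function $\ln(u_a/u_s)$ and its derivatives are negligible.
\item[(ii)] Where $\chi<1$, the same is true of $\ln(u_i/u_s)$ and of the derivatives that enter $w$.
\item[(iii)] At $t=0$, the function $\ln(N_a/N_s)$ is negligible for all $x$.
\end{enumerate}
The slopes of $\ln u_i$ and $\ln u_s$ are at least $\ve$, so these estimates carry over to the noise fields. The region $\chi>0$ has area $O(t_*^2)$, and there $w\doteq w_i$ and $w_a\doteq w_s$. Outside it $w=w_a$ and $w_i\doteq w_s$. The fields $w_i$ and $w_s$ are nonnegative, each with spatial integral $P$. It follows that $A\doteq A_i+A_a-A_s$.

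Use the first of Eqs.~(\ref{acts}) for $A_i$, and the second for $A_a$ and $A_s$. By (ii) we may replace $u_i$ by $u_s$ at $t=t_*$. By (iii) the terms $\Psi[N]_{t=0}$ cancel. The result is
\begin{equation}\label{Atrial}
A\doteq\Psi[u_i]_{t=0}-(1-\ve)t_*-\Omega_s=LP+M-\Phi(P)-(1-\ve)t_*-K(P).
\end{equation}

Now we estimate $G$. The region $x<-L$ contributes at least $M$, up to a negligible amount. For $x>-L$ we have $u\doteq u_a$ at $t=0$, with equality for $x>-L/2+1$. Write $f=\ve e_1/(1-\ve)+r$, where $r$ and its first two derivatives are bounded. Then Eq.~(\ref{fam2}) gives
\[
u_a|_{t=0}=(1-\partial_x)^2r+O(e^{-x-t_*}/\ve),\qquad x>-L .
\]
The function $(1-\partial_x)^2r$ obeys the heat equation. At $\tau=0$ it equals $(1-\ve)e^{\ve x}$ for $x<0$ and $1$ for $x>0$. Consequently,
\[
1-u_a|_{t=0}\le\ve\psi+\ve(1-U)+O(e^{-x-t_*}/\ve),
\]
and $G\ge M+\Lambda L-\Lambda\ve Q-O(\Lambda\ve L)$. Combining this with Eqs.~(\ref{pars}), (\ref{Taylor}) and (\ref{Atrial}), we obtain
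\begin{equation}\label{lower}
G-A\ge{\cal B}(P)-O(\Lambda\ve L)={\cal B}_*-O(\Lambda^5e^{-\Lambda/2}).
\end{equation}

\subsection{The cost of arrival}

We turn to arbitrary histories. In this and the next subsection the parameter $P$, and with it $\ve$ and $M$, is arbitrary.

The inequality (\ref{plain}) misses the constant $K$. To recover it, we replace the weight $1/k^2$ by the time-dependent weight $\rho$ of the arrival solution. Let $I(\tau)=\int\rho\,\varphi\,dk$, where $\varphi$ belongs to the arbitrary history. Equations~(\ref{phi}) and (\ref{rho}) give
\[
\frac{dI}{d\tau}\le\int\Big(\rho k^2-\frac\rho b+2\rho kW-\kappa b\Big)dk .
\]
There are no boundary terms, because $m$ decays at least exponentially in $|x|$. Use $2\rho kW\le W^2b+\rho^2k^2/b$, and then maximize the terms that do not contain $W$ over $b$. Since $\kappa>0$ and $\rho k^2<1$, this yields
\begin{equation}\label{cal}
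\frac{dI}{d\tau}-\int w^2dx\le\int\Big[\rho k^2-2\sqrt{\kappa\rho(1-\rho k^2)}\Big]dk .
\end{equation}
The right side does not depend on the history.

For the arrival solution itself, Eq.~(\ref{rk}) gives $Wb=\rho k$ and $\kappa b^2=\rho(1-\rho k^2)$, so Eq.~(\ref{cal}) is an equality. As $\tau\to0$, the function $u_a$ is a step of width $\sqrt\tau$ with Gaussian tails. Thus $I_a=O(\sqrt\tau)$, and $I\le\tau\int\rho k^2dk=O(\sqrt\tau)$. Integrating Eq.~(\ref{cal}) and using Eqs.~(\ref{acts}) and (\ref{Om}), we find at $t=0$
\[
I-A\le I_a-A_a=(1-\ve)t_*+\Omega_a .
\]

Finally, $\Psi\le I$. Indeed, by Eq.~(\ref{rho}), the weights $\rho$ and $k^{-2}\mathbf 1_{(\ve,1)}$ have the same mass and first moment. We may therefore subtract from $\varphi$ its chord through $k=\ve$ and $k=1$. By convexity, the remainder is nonpositive inside this interval and nonnegative outside it. The difference of the weights has the same signs, which proves the claim. Together with Eq.~(\ref{K}), this gives
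\begin{equation}\label{sharp}
\Psi[u]_{t=0}\le A+(1-\ve)t_*+K(P)+\frac\pi\ve\,e^{-(1-\ve)^2t_*/8}.
\end{equation}

\subsection{Diffusion near the origin}

We next show that a history with small ${\cal D}$ cannot avoid the loss described by $\psi$. Fix $x$ and $0<\delta<1$. Let $\zeta$ be independent of the Brownian motion $\xi$, with $\ln\zeta$ uniform on $[\ln\ve-\delta,\ln\ve]$. The process
\[
Z_t=\zeta\,[1-U(x+\xi_t,\tau)]
\]
is a martingale with values in $(0,\ve)$. It has diffusion coefficient $a^2$, where $a=\zeta\,\Gamma_\tau(x+\xi_t)$. We have $\mathbb Ea=\bar\zeta\,\Gamma_{t_*}(x)$, where $\bar\zeta=\mathbb E\zeta$ lies between $(1-\delta)\ve$ and $\ve$. Because of the averaging over $\zeta$, the density of $Z_t$ at $k$ is at most $1/(\delta k)$.

Apply It\^o's formula to $\varphi$ and use $2ZW\le Z^2W^2b/\delta+\delta/b$:
\begin{align*}
\frac{d}{d\tau}\mathbb E\varphi(Z_t,\tau)
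&\le\mathbb E\Big[Z^2+\frac{Z^2W^2b}{\delta}-\frac{1-\delta}{b}-a^2b\Big]\\
&\le\ve^2+\frac{\ve}{\delta^2}\int_0^\ve W^2b\,dk-2(1-\delta)\,\bar\zeta\,\Gamma_{t_*}(x).
\end{align*}
Integrate this over $\tau$, and note that $\ln u(x)\le\mathbb E[\varphi(Z_0,t_*)+xZ_0]$ at $t=0$. With Eq.~(\ref{psi}) and $2t_*\Gamma_{t_*}\le\sqrt{t_*}$, we obtain
\begin{equation}\label{kink}
\ln u|_{t=0}\le-\ve\psi(x)+\ve\Big[\delta\big(\psi(x)+\sqrt{t_*}\big)+\ve t_*+\frac{\cal D}{\delta^2}\Big].
\end{equation}

\subsection{Closing the bounds}

By Eq.~(\ref{lower}), only histories with $G-A\ge{\cal B}_*-1$ matter. For such a history let $P'$, $\ve'$ and $M'$ be determined by Eq.~(\ref{Mdef}), and put $d=P'-\Lambda$. Since ${\cal B}_*=t_*+F(\Lambda)-O(\Lambda)$, Eq.~(\ref{rough}) gives
\[
{\cal D}+F(\Lambda)-\Phi(P')\le-Ld+O(\Lambda).
\]
The formula for $\Phi'$ implies $F(\Lambda)-\Phi(P')\ge c\,(e^\Lambda/\Lambda)\min(d^2,1)$ with a constant $c>0$. As $-Ld<L\Lambda\ll e^\Lambda/\Lambda$, we must have $|d|<1$. It then follows that
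\begin{equation}\label{apriori}
d=O(\Lambda^2e^{-\Lambda/2}),\qquad{\cal D}=O(\Lambda^3).
\end{equation}

Take $\delta=L^{-1/3}$ in Eq.~(\ref{kink}). For $|x|\le L$ this gives $1-u\ge\ve'\psi-O(\ve'L^{2/3}\Lambda^3)$. Integrating and using Eq.~(\ref{Q}), we find
\[
G\le M'+\Lambda L-\Lambda\ve'Q+O(\Lambda^6e^{-\Lambda/6}).
\]
Now bound $M'-A$ with the help of Eqs.~(\ref{init}) and (\ref{sharp}). In view of Eqs.~(\ref{Taylor}) and (\ref{apriori}),
\begin{equation}\label{upper}
G-A\le{\cal B}(P')+O(\Lambda^6e^{-\Lambda/6})\le{\cal B}_*+O(e^{-\Lambda/7}).
\end{equation}

\subsection{Results}

Equations~(\ref{lower}) and (\ref{upper}) show that
\begin{equation}
\sqrt{t_*}\,\mu=(1-\beta)t_*+\big[F(\Lambda)-\Lambda-1+O(e^{-\Lambda/7})\big].
\end{equation}
By Eq.~(\ref{pars}), the two terms on the right differ by $O(\Lambda^3)$. The square of their sum is therefore four times their product, plus $O(\Lambda^6)$. Dividing by $4t_*$ gives Eq.~(\ref{main}). In expanded form,
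\begin{equation}
\frac{\mu^2}{4}=\Ei(\Lambda)-\Lambda-\ln\Lambda-\gamma-\frac{3+\nu}{2}+O(1/\Lambda).
\end{equation}

To find $s(j)$ we need not assume that it is convex. Let $\mu_*$ be the value of $\mu$ given by Eq.~(\ref{main}) without the error term. Let $s_*(j)$ be the Legendre transform of $\mu_*$, taken over large $\Lambda$. The inequality $s\ge\Lambda j-\mu$ gives $s\ge s_*-O(j^{-9/7})$.

Conversely, the current of the history (\ref{trial}) depends continuously on $P$ and is of order $e^{\Lambda/2}/\sqrt\Lambda$. So it takes every sufficiently large value $j$. By Eq.~(\ref{lower}), the rescaled action of this history is at most $\Lambda j-\mu_*(\Lambda)+O(j^{-9/7})$. Hence
\begin{equation}
s(j)=s_*(j)+O(j^{-9/7}).
\end{equation}
Expanding $s_*$ to first order in $\mu_*-2\sqrt{\Ei(\Lambda)}$ yields Eq.~(\ref{mains}). The second-order terms are $O(\Lambda^2/j^3)$.

Two consequences are worth stating. First, $s-s_0\simeq2\ln j/j$. The relative error of the adiabatic result (\ref{adiab}) is thus asymptotically $1/j^2$, much smaller than the conjectured $O(1/j)$. Second, the right half of the system does affect the extreme current statistics:
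\begin{equation}\label{nplus}
s(j,\nu)-s(j,0)=\frac{\nu}{2j}+O(j^{-9/7}).
\end{equation}
In the original units, this is the term $-n_+T/(2J)$ in $\ln{\cal P}$.

\section{Discussion}
\label{disc}

We have shown that a single pulse attains the minimum of the MFT action up to $O(j^{-9/7})$. Each correction in Eq.~(\ref{main}) has a definite origin. The formation of the pulse replaces $\Ei$ by $F$. Its arrival produces the term $-\Lambda-1$.

The factor $1-\beta$ comes from the finite energy of the pulse and from ordinary diffusion near the origin. In the units of Eq.~(\ref{scal}), the momentum has slope $1/j$ just to the left of the origin. Diffusion spreads this slope into the region $x>0$, where the energy density is $\nu$. This accounts for Eq.~(\ref{nplus}).

For $\nu=1$, the duality of Ref.~\cite{SMS} maps our problem onto the statistics of the center of energy after a localized energy release. Equations~(\ref{mains}) and (\ref{all}) therefore hold for that problem too.

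Our results concern the MFT, that is, the limit $T\to\infty$ at fixed $j$. We have not derived this limit from the lattice dynamics, and the MFT fails when the pulse becomes as narrow as the lattice spacing \cite{ASM}. We have no reason to think that the exponent $1/7$ is optimal. The exact $s(j)$ at $j=O(1)$ remains unknown. The comparison (\ref{cal}) may be useful there, since it uses only the Hamilton equations and the sign of $\kappa$.

\appendix

\section{Properties of the arrival solution}
\label{appA}

We drop the subscript $a$. At $\tau=0$ both $f$ and $f_1$ are positive and log-convex, and neither is a pure exponential. By H\"older's inequality, for $\tau>0$,
\begin{equation}\label{hank}
ff_2>f_1^2,\qquad f_1f_3>f_2^2 .
\end{equation}
Hence $u$, $w$ and $k$ are positive. We have $m=-\partial_x(f/f_1)$, and $f/f_1$ decreases from $1/\ve$ to $1$. Also, $f_2/f_1$ increases from $\ve$ to $1$. Thus $\int m\,dx=M$ and $\int w\,dx=P$.

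Equations~(\ref{q}) and (\ref{u}) imply
\[
\partial_tm=\partial_x^2m-2\partial_x[(k+w)m],\qquad
\partial_tk=-\partial_x(\partial_xk+k^2+2wk).
\]
Since $mk=w$, any test function $H(k)$ satisfies
\[
\frac{d}{dt}\int mH\,dx=\int\big[m(\partial_xk)^2+w^2\partial_xk\big]H''dx=-\int\kappa H''\,\partial_xk\,dx .
\]
All of Eq.~(\ref{rho}) follows once we know that $\kappa>0$.

Direct calculation gives
\[
\frac1k+\frac f{f_1}=\frac{ff_3-f_1f_2}{f_1f_3-f_2^2},\qquad
\kappa=mk^2\,\partial_x\Big(\frac1k+\frac f{f_1}\Big)=-\frac{mk^2f_2\,\Delta}{(f_1f_3-f_2^2)^2},
\]
where $\Delta=\det(f_{n+l})_{n,l=0}^2$ and $f_0=f$. We must show that $\Delta<0$.

Fix a point $(x_0,\tau)$. By Eq.~(\ref{hank}) and two-point Gauss quadrature, there is a function $\tilde f=\alpha_1e_{a_1}+\alpha_2e_{a_2}$ that matches $f,f_1,f_2,f_3$ at this point, with $0<a_1<a_2$ and $\alpha_1,\alpha_2>0$. The determinant vanishes for $\tilde f$. So at this point
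\[
\Delta=(ff_2-f_1^2)\,\partial_x^4(f-\tilde f).
\]

We use the variation-diminishing property of the Gaussian kernel \cite{Karlin}. It states that a nonzero solution of the heat equation has no more zeros, counted with multiplicity, than its initial data have sign changes. The data may grow exponentially.

At $\tau=0$, the derivative of $f-\tilde f$ is a combination of three exponentials on each half-line, so it has at most two zeros on each. Since $f-\tilde f$ vanishes at $-\infty$, Rolle's theorem allows it at most four zeros. Therefore, at time $\tau$, the zero at $x_0$ has multiplicity exactly four, and there is no other zero. Moreover, the initial derivative must have two zeros at $x<0$. By Descartes' rule of signs this requires $a_1<\ve<a_2$. Then $f-\tilde f<0$ as $x\to-\infty$, and hence for all $x\ne x_0$. This proves $\Delta<0$.

\section{Calculation of $\Omega$}
\label{appB}

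The following applies to both the steady pulse and the arrival solution. The variable $\hat k=f_2/f_1$ satisfies $d\hat k/\hat k=w\,dx$ and $d\hat k/\hat k^2=N\partial_xu\,dx$. Thus
\[
\int\rho\varphi\,dk=\int(m\ln u-wx)\,dx,\qquad
\Psi[N]=\int(N\ln N\,\partial_xu+wx)\,dx .
\]
Add these, integrate by parts, and change the variable to $y=f/f_1$:
\begin{equation}\label{Omint}
\Omega=\int_1^{1/\ve}[1+\ln(Nu)]\,dy-M\ln M,\qquad Nu=y-\frac{f_1}{f_2}.
\end{equation}

The combination $f-(1+1/\ve)f_1+f_2/\ve$ obeys the heat equation. It vanishes for the steady pulse. For the arrival solution it equals $\theta(x)$ at $\tau=0$, so it equals $U$. Put $\tilde y=1+1/\ve-y\ge1$, and let $z=0$ or $z=U/f_1$, respectively. Then
\[
Nu=y-\frac1{\ve(\tilde y+z)}\le\frac{(y-1)(1/\ve-y)+z/\ve}{\tilde y},
\]
with equality for $z=0$. In that case Eq.~(\ref{Omint}) gives
\[
\Omega_s=M\ln M-(1+M)\ln(1+M)=K(P).
\]

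For the arrival solution, $f_1\ge\sqrt{e_1e_\ve}/M$, and
\begin{equation}\label{mid}
U\le e_{(1+\ve)/2}=\sqrt{e_1e_\ve}\;e^{-(1-\ve)^2\tau/4}.
\end{equation}
So $z\le z_0=Me^{-(1-\ve)^2\tau/4}$. Using $\ln(1+t)\le\sqrt t$, we get
\[
\Omega_a-K\le\sqrt{\frac{z_0}{\ve}}\int_1^{1/\ve}\frac{dy}{\sqrt{(y-1)(1/\ve-y)}}=\pi\sqrt{\frac{z_0}{\ve}} .
\]
Since $M<1/\ve$, this proves Eq.~(\ref{K}).

\section{Overlap of the exact solutions}
\label{appC}

(i) At $\tau=0$ we have $|f-f_s|\le2\min(e^x,e^{\ve x})$. Hence $|f-f_s|\le2e_k$ for every $k\in[\ve,1]$. For $\tau\ge1$ each derivative obeys the same bound, up to a constant.

In the region $\chi>0$ we have $x\le-L/2+1$, $\tau\ge3L/8-2$ and $x+2\tau\ge\tau/2$. The choice $k=-x/(2\tau)$ is allowed there, and
\[
\frac{e_k}{e_\ve}=e^{-(x+2\ve\tau)^2/4\tau},\qquad \frac{e_k}{e_1}=e^{-(x+2\tau)^2/4\tau}.
\]
Both ratios are negligible, as $\ve t_*<1$ and $L^2/t_*\simeq P^3$. For the steady pulse, $ff_2-f_1^2=\ve e_1e_\ve$ and $f_2=\ve(e_1+\ve e_\ve)/(1-\ve)$. The relative changes in these two expressions, and in their derivatives, are therefore negligible. This proves (i).

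(ii) At $t=0$, Eqs.~(\ref{p0}) and (\ref{match}) give
\[
g-g_s=
\begin{cases}
\Lambda\,\dfrac{1-e^{-F(p_0)}}{p_0}-\dfrac{e^{-\ve x-\ve^2t_*}}{1-\ve}, & x<-L,\\[8pt]
-\dfrac{\ve\,e^{-x-t_*}}{1-\ve}, & x>-L .
\end{cases}
\]
This function is continuously differentiable. It and its first two derivatives are $O(\Lambda e^{-\ve x})$ for $x<-L$, and $O(e^{L-t_*}e^{-\ve x})$ for $x>-L$. At later times they are all bounded by
\[
\text{const}\times\Lambda e^{-\ve x}\big[\text{Prob}(x-2\ve t+\xi_t<-L)+e^{L-t_*}\big].
\]
Where $\chi<1$, either $x>-L/2$ or $x<-\tau-L/8$. In the first case the bracket is negligible and $g_s\ge e^{-\ve x-1}$. In the second case $g_s\ge\ve e^{-x-\tau}$, so the relative error is $O(\Lambda\ve^{-1}e^{-L/9})$. This proves (ii).

(iii) The difference $\partial_xf_s-f_1$ is the heat evolution of $\min(e^x,e^{\ve x})/M$. It lies between $0$ and $e_{(1+\ve)/2}/M$. By Eq.~(\ref{mid}), its ratio to $\partial_xf_s=(e_1+e_\ve)/M$ is at most $e^{-(1-\ve)^2t_*/4}$ at $t=0$. This proves (iii).

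\end{document}
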